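\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Huf}{H^{\mathrm{uf}}}
\newcommand{\HbdR}{H_{b,\mathrm{dR}}}
\newcommand{\Cu}{C_u^\ast}
\newcommand{\Cql}{C_{\mathrm{ql}}^\ast}
\newcommand{\PDO}{\Psi\mathrm{DO}}
\newcommand{\tind}{\operatorname{t-ind}}
\newcommand{\aind}{\operatorname{a-ind}}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
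\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{indexthm}[thm]{Index Theorem}
\newtheorem*{engelthm}{Engel's Index Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sharpthm}{Sharpness Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Unreduced indices of pseudodifferential operators on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an index theorem in unreduced uniformly finite homology for elliptic uniform pseudodifferential operators of any order on any connected manifold of bounded geometry. It refines the theorems of Roe and Engel: the error term is the area of the boundary of a region, instead of a vanishing fraction of its volume. The analytic side is given by a canonical trace on the $K$-theory of the uniform Roe algebra.

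We then show that this theorem cannot be extended to any other component of the Atiyah--Singer class. For every even $q>0$ there is a uniformly contractible metric of bounded geometry on some $\IR^m$ and an elliptic operator whose index in the $K$-theory of the uniform Roe algebra vanishes, but whose Atiyah--Singer class in homological degree $q$ does not.
\end{abstract}

\section{Introduction}

\subsection*{Index theorem on open manifolds}

On a closed manifold, the Atiyah--Singer theorem computes the Fredholm index of an elliptic operator $P$ as the integral of a differential form $\AS(P)$ built from its symbol. On an open manifold $M^m$ of bounded geometry neither side is a number any more, but both survive as classes. The form $\AS(P)$ is bounded, so its top-degree part has a class in the bounded de Rham cohomology $\HbdR^m(M)$. The operator $P$ is invertible modulo smoothing operators, so it has an index class $I_a(P)$ in their $K$-theory.

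For operators of Dirac type, Roe \cite{Roe88} compared the two classes by averaging over F{\o}lner sequences. Engel extended this as follows.

\begin{engelthm}[{\cite[Section 6.4]{Eng14}}]
Suppose that the manifold $M$ of bounded geometry is amenable, spin$^c$ and of even dimension $m$. If $P$ is a graded, symmetric, elliptic uniform pseudodifferential operator of positive order, then its analytic and topological index classes agree in the reduced cohomology $\bar H^m_{b,\mathrm{dR}}(M)$.
\end{engelthm}

Here ``reduced'' means that one divides by the \emph{closure} of the exact forms. An equality in this group compares the integrals of two densities over F{\o}lner sets up to an error which is small relative to the volume. An equality in the unreduced group compares them over \emph{all} regions, up to a constant times the area of the boundary. On every open amenable manifold this is strictly more information (Remark~\ref{rem:range}). But the unreduced group is in general not Hausdorff, so a trace with values in it cannot be extended to a $C^\ast$-algebra by continuity. Hence it is not even clear that $I_a(P)$ determines an unreduced class.

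We will show that it does, and we will compute this class. As the receptacle we use the uniformly finite homology $\Huf_0(M)$ of Block and Weinberger \cite{BW92}, which for oriented $M$ is the unreduced group $\HbdR^m(M)$. We write $\Cu$ for the uniform Roe algebra and $\Cql\supset\Cu$ for the norm closure of the quasilocal smoothing operators.

\begin{mainthm}
Let $M$ be any connected manifold of bounded geometry.
\begin{enumerate}
\item Restricting integral kernels to the diagonal induces a canonical homomorphism
\[\tau\colon K_0(\Cu)\to\Huf_0(M;\IR).\]
It vanishes on the kernel of $K_0(\Cu)\to K_0(\Cql)$.
\item Let $P\in\PDO^k(E,F)$ be elliptic, of any order $k\in\IZ$. Let $\aind(P)$ be the value of $\tau$ on its index class, and let $\tind(P)$ be the class of the top-degree part of $\AS(P)$. Then
\[\aind(P)=\tind(P)\in\Huf_0(M;\IR).\]
\end{enumerate}
\end{mainthm}

Passing to the reduced quotient gives back Engel's theorem. We do not assume amenability, but recall that $\Huf_0(M)$ vanishes without it \cite{BW92}.

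Let us compare this with the closest earlier results. In \cite{Eng18} Engel removed the spin$^c$ and parity assumptions and proved an unreduced formula for the uniform \emph{$K$-homology} class of $P$. The index class in $K_0(\Cu)$ is still evaluated there only by F{\o}lner averages. In \cite{Eng19} he obtained unreduced classes from $K_\ast(\Cu)$ for manifolds of polynomial growth which are polynomially connected up to the degree in question. Whyte \cite{Why01} proved that the unreduced $\hat A$-class of a spin manifold of non-negative scalar curvature vanishes. Krutoy \cite{Kru26} proved that the comparison map $\Huf_0(X;\IZ)\to K_0(\Cu(X))$ of a discrete space of bounded geometry is injective, and split injective if $X$ is coarsely connected. The Main Theorem gives an explicit map in the opposite direction and computes it on all elliptic operators, without any assumption on growth or curvature.

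\subsection*{Index classes of positive degree}

The form $\AS(P)$ has a component of degree $m-q$ for every even $q\ge 0$. Let $\tind_q(P)$ be its class in $\HbdR^{m-q}(M)$. The Main Theorem says that $I_a(P)$ determines $\tind_0(P)$, and one would like it to determine all of these classes. The natural setting for this is that of uniformly contractible manifolds, where $\HbdR^{m-q}(M)\cong\Huf_q(M)$ is a large-scale invariant \cite{AB98}. It would follow from the existence of a uniform coarse Chern character, which is asked for in \cite[Section 8.3]{Eng14}. It is false for every $q>0$.

\begin{sharpthm}
Let $q>0$ be even and let $m$ be large enough. Then there are a uniformly contractible manifold $M$ of bounded geometry which is diffeomorphic to $\IR^m$, and an elliptic uniform pseudodifferential operator $P$ of order zero and finite propagation on $M$, such that
\[I_a(P)=0\in K_0(\Cu)\qquad\text{and}\qquad\tind_q(P)\neq0\in\HbdR^{m-q}(M).\]
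\end{sharpthm}

The mechanism which makes the index vanish is that of OpenAI's counterexample to the coarse Novikov conjecture \cite{Ope26}: growing congruence quotients are twisted around a puncture, short loops are excluded by a trace computation, and one averages over the fibres. The use of such averaging projections goes back to \cite{HLS02}. The space in \cite{Ope26} is a coarse disjoint union of finite graphs, and the algebra is the non-uniform Roe algebra. What we add is the passage to the uniform algebra and, mainly, to uniformly contractible manifolds.

\subsection*{Outline of our arguments}

Section~\ref{sec:prelim} recalls the receptacle and the operators. In Section~\ref{sec:analytic} we define $\tau$ on the operators whose commutators with characteristic functions obey an area law in the trace norm. These operators have the same $K$-theory as the uniform Roe algebra, however fast $M$ grows.

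In Section~\ref{sec:top} we show that every elliptic symbol is, up to homotopy, pulled back from a \emph{compact} space. So identities in ordinary $K$-theory hold on $M$ with uniform bounds. This allows us in Section~\ref{sec:index} to follow the reduction of Atiyah, Bott and Patodi \cite{ABP73} to twisted signature operators. Uniform $K$-homology and Poincar\'e duality are not used.

Section~\ref{sec:sharp} proves the Sharpness Theorem, and Section~\ref{sec:questions} lists what remains open.

\section{Uniformly finite classes and pseudodifferential operators}\label{sec:prelim}

Throughout, $M$ is connected, without boundary, of dimension $m\ge1$ and of bounded geometry, and all bundles over it have bounded geometry. We write $C_b^\infty$ for ``bounded with all derivatives''. Coefficients are complex unless stated otherwise.

\subsection*{The receptacle}

Fix a positive $\varepsilon$ less than a tenth of the injectivity radius, a maximal $\varepsilon$-separated set $X\subset M$, and a Borel partition $M=\bigsqcup_{x\in X}M_x$ with $B_{\varepsilon/2}(x)\subset M_x\subset B_\varepsilon(x)$. Joining distinct points at distance at most $3\varepsilon$ turns $X$ into a connected graph of bounded degree which is quasi-isometric to $M$.

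The letter $U$ always denotes a finite subset of $X$, and constants never depend on it. Let $\chi_U$ be the characteristic function of $M_U:=\bigcup_{x\in U}M_x$, and let $\partial U$ be the set of edges with exactly one end in $U$. Every path leaving $U$ uses such an edge, so
\begin{equation}\label{eq:pairs}
\#\{(x,y)\in U\times(X\setminus U)\mid d(x,y)\le R\}\le C_R\,\#\partial U .
\end{equation}

\begin{lem}\label{lem:negligible}
For $a\in L^\infty(M)$ the following are equivalent:
\begin{enumerate}
\item there is a $C$ with $|\int_{M_U}a|\le C\,\#\partial U$ for all $U$,
\item there is a $C$ with $|\int_Ma\phi|\le C\|d\phi\|_{L^1}$ for all $\phi\in C_c^\infty(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume 2. Take a partition of unity $(\varphi_x)$ subordinate to the balls $B_{2\varepsilon}(x)$ with uniformly bounded derivatives, and put $\phi=\sum_{x\in U}\varphi_x$. By \eqref{eq:pairs} we have $\|\phi-\chi_U\|_{L^1}+\|d\phi\|_{L^1}\le C\,\#\partial U$, which gives 1.

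Assume 1. Let $\phi$ be real and let $\phi_x$ be its mean over $B_\varepsilon(x)$. The Poincar\'e inequality on the balls $B_{4\varepsilon}(x)$ gives
\[\Big\|\phi-\sum_x\phi_x\chi_x\Big\|_{L^1}+\sum_{x\sim y}|\phi_x-\phi_y|\le C\|d\phi\|_{L^1}.\]
Now apply 1 to the sets $\{x\mid\pm\phi_x>t\}$ and integrate over $t>0$.
\end{proof}

We call such functions \emph{negligible}. The first condition holds if and only if $x\mapsto\int_{M_x}a$ is the boundary of a bounded $1$-chain \cite[Theorem 7.6]{Why99}. So we may take
\[\Huf_0(M):=L^\infty(M)/\{\text{negligible functions}\}\]
as our definition. For oriented $M$ this is $\HbdR^m(M)$ by \cite[Lemma 2.2]{Why01}, and for closed $M$ it is $\IC$. By the second condition, the differential of a bounded $(m-1)$-form is negligible if it is bounded. The same condition shows that integration along the fibres of a finite covering, or of $M\times S^1\to M$, is well-defined on $\Huf_0$.

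\subsection*{Operators and their index classes}

Let $\Symb^k(E,F)$ be the space of symbols satisfying $\|D_x^\alpha D_\xi^\beta p\|\le C^{\alpha\beta}(1+|\xi|)^{k-|\beta|}$ uniformly in all normal charts and synchronous framings. An operator in $\PDO^k(E,F)$ is a uniformly locally finite sum of operators with such symbols, supported in such charts, plus a quasilocal smoothing operator \cite[Section 3.1]{Eng14}. It is \emph{elliptic} if its symbol is invertible for $|\xi|\ge R$, with $\|p^{-1}\|\le C|\xi|^{-k}$.

A \emph{smoothing} operator is one which is bounded between any two Sobolev spaces; it has a $C_b^\infty$ integral kernel. Of quasilocality we need the following consequence: the operator and its adjoint have arbitrarily small $L^2$-norm between subsets of $M$ which are far enough apart.

We use the standard uniform calculus \cite{Kor91,Shu92}, \cite[Chapter 3]{Eng14}. There is a linear quantization $\Op$, of propagation as small as we like, with $\Op(p)=p$ if $p$ does not depend on $\xi$. For $p\in\Symb^k$ and $p'\in\Symb^{k'}$ the operator $\Op(p)$ has order $k$, the operator $\Op(p)\Op(p')-\Op(pp')$ has order $k+k'-1$, and their norms on Sobolev spaces are controlled by finitely many symbol seminorms. Elliptic operators have parametrices of small propagation.

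Let $\mathcal D$ be the algebra of all finite propagation operators which for some $k$ are bounded $H^s\to H^{s-k}$ for all $s$. Let $\mathcal D^0$ consist of those with $k=0$, and let $\mathcal R\subset\mathcal D$ be the ideal of smoothing operators. The \emph{uniform Roe algebra} $\Cu(E)$ is the norm closure of $\mathcal R$ on $L^2(E)$.\footnote{One may instead use the algebra generated by all uniformly locally compact operators of finite propagation, cf.\ \cite[Section 3.3]{Eng14}. Theorem~\ref{thm:trace} holds for it with the same proof, because the finite propagation operators whose blocks $\chi_xT\chi_y$ have uniformly bounded rank are dense in it.} It contains all finite propagation pseudodifferential operators of negative order, as one sees by truncating their symbols. We drop the bundle from the notation; when several bundles occur, we work on their direct sum.

Let $T\in\mathcal D$ map from $E$ to $F$, and let $Q\in\mathcal D$ be such that $S_0=1-QT$ and $S_1=1-TQ$ lie in $\mathcal R$. The \emph{index class} of $T$ is given by the boundary map of $K$-theory (see \cite[Section 2]{CM90}):
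\begin{equation}\label{eq:idempotent}
I_a(T)=[e]-[e_0]\in K_0(\Cu),\quad
e=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ TS_0&1-S_1^2\end{pmatrix},\quad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
It depends only on $T$ modulo $\mathcal R$ and is additive under direct sums and compositions. It extends to the operators in the norm closure of $\mathcal D^0$ which are invertible modulo $\Cu$. There it is invariant under norm continuous homotopies and vanishes on invertible operators.

For a general elliptic $P\in\PDO^k(E,F)$ the same formula defines a class in $K_0(\Cql)$. It is the image of $I_a(P')$, where $P'$ is the finite propagation part of $P$.

\section{Analytic index classes}\label{sec:analytic}

In this section we prove the first part of the Main Theorem. It is a familiar principle that the domain of a closed derivation has the same $K$-theory as the ambient $C^\ast$-algebra. We apply it to all the derivations $[\chi_U,\cdot\,]$ at once. Let $\|\cdot\|_1$ denote the trace norm.

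\begin{defn}[Area law algebra]
Let $\mathcal A$ consist of all $T\in\Cu$ for which
\[\|T\|_{\mathrm{loc}}:=\sup_{x\in X}\big(\|\chi_xT\|_1+\|T\chi_x\|_1\big)
\quad\text{and}\quad
\|T\|_\partial:=\sup_{\partial U\neq\emptyset}\frac{\|[\chi_U,T]\|_1}{\#\partial U}\]
are finite.
\end{defn}

Note that $\chi_U$ is $0$ or $1$ if $\partial U$ is empty.

\begin{lem}\label{lem:local}
$\mathcal A$ is a Banach $^\ast$-algebra containing $\mathcal R$, and $K_0(\mathcal A)\to K_0(\Cu)$ is an isomorphism.
\end{lem}

\begin{proof}
Both seminorms satisfy $N(ST)\le N(S)\|T\|+\|S\|N(T)$ and are lower semicontinuous for the operator norm. So $\mathcal A$ is a Banach $^\ast$-algebra under the sum of these seminorms and the operator norm.

If $S\in\mathcal R$, the blocks $\chi_xS\chi_y$ have uniformly bounded trace norms, because the kernel of $S$ is $C_b^\infty$. The operators $\chi_xS$ and $S\chi_x$ consist of boundedly many blocks, and by \eqref{eq:pairs} the operator $[\chi_U,S]$ consists of at most $C\,\#\partial U$ blocks. Hence $\mathcal R\subset\mathcal A$, and $\mathcal A$ is dense in $\Cu$.

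Let $T\in\mathcal A$ be such that $1+T$ is invertible, and put $S=(1+T)^{-1}-1$. Then
\[S=-T(1+T)^{-1}=-(1+T)^{-1}T,\qquad[\chi_U,S]=-(1+T)^{-1}[\chi_U,T](1+T)^{-1},\]
so $S\in\mathcal A$. The same holds for matrices over $\mathcal A$. Thus $\mathcal A$ is a local $C^\ast$-algebra and has the $K$-theory of its completion \cite[Section 5.1]{Bla98}.
\end{proof}

For $T\in\mathcal A$ let $\tau(T)\in\Huf_0(M)$ be the class of the function which is equal to $\Tr(\chi_xT)/\vol M_x$ on $M_x$. For $T\in\mathcal R$ with kernel $k_T$ this is the class of $\tr k_T(x,x)$.

\begin{thm}[Unreduced trace]\label{thm:trace}
The map $\tau$ is a trace on $\mathcal A$. It induces a homomorphism $\tau\colon K_0(\Cu)\to\Huf_0(M;\IR)$ which does not depend on the partition of $M$. In the notation of \eqref{eq:idempotent},
\begin{equation}\label{eq:density}
\tau(I_a(T))=\big[\tr k_{S_0^2}(x,x)-\tr k_{S_1^2}(x,x)\big].
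\end{equation}
\end{thm}

\begin{proof}
For $S,T\in\mathcal A$ we have
\[|\Tr(\chi_U[S,T])|=|\Tr([\chi_U,S]T)|\le\|S\|_\partial\,\|T\|\,\#\partial U,\]
so $\tau([S,T])=0$. By Lemma~\ref{lem:local} we get a map on $K_0(\Cu)$. Its values are real, since all classes are represented by self-adjoint projections over the unitization $\mathcal A^+$. The projection $e_0$ commutes with every $\chi_U$, so the value on $[e]-[e_0]$ is $\tau(e-e_0)$. This is \eqref{eq:density}.

Given a second partition $(M'_{x'})_{x'\in X'}$, Lemma~\ref{lem:local} also holds for the intersection of the two algebras. The two traces agree on it, because for $U'=X'\cap M_U$ the symmetric difference of $M_U$ and $M'_{U'}$ meets at most $C\,\#\partial U$ cells.
\end{proof}

Quasilocal operators need not be limits of finite propagation operators \cite{Oza23}, so this argument does not apply to $\Cql$. There we count dimensions instead.

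\begin{prop}\label{prop:quasilocal}
The map $\tau$ vanishes on the kernel of $K_0(\Cu)\to K_0(\Cql)$.
\end{prop}

\begin{proof}
For families of operators indexed by $U$ we write $K_U\approx K'_U$ if for every $\delta>0$ there is a $C$ such that each $K_U-K'_U$ is within $\delta$ of an operator of rank at most $C\,\#\partial U$. This relation is compatible with sums and with multiplication by bounded families.

We claim that $[\chi_U,T]\approx0$ for all $T\in\Cql$. We may assume that $T$ is a quasilocal smoothing operator. Let $U_R$ be the set of points of $X\setminus U$ within distance $R$ of $U$. For $R$ large, $(1-\chi_U)T\chi_U$ is within $\delta$ of $\chi_{U_R}T\chi_U$. Since $T$ is bounded from $L^2$ to $L^\infty$, the squared Hilbert--Schmidt norm of $\chi_{U_R}T$ is at most $C\,\#U_R\le C'\,\#\partial U$. So this operator has at most $C'\delta^{-2}\#\partial U$ singular values above $\delta$. The same argument applies to $T^\ast$, and the claim follows.

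After stabilization, an element of the kernel has the form $[p]-[p_0]$, where $p$ is a projection over $\mathcal A^+$ with scalar part $p_0$, and $p=up_0u^\ast$ for a unitary $u$ such that $u-1$ is a matrix over $\Cql$. Put $a=\chi_Up\chi_U$ and $\bar p_0=\chi_Up_0$, and let $\bar p$ be the spectral projection of $a$ for $(1/2,1]$. Since $a-a^2=\chi_Up(1-\chi_U)p\chi_U$, we have
\begin{equation}\label{eq:round}
\|\bar p-a\|_1\le2\|a-a^2\|_1\le C\,\#\partial U .
\end{equation}
So $\bar p-\bar p_0$ is of trace class. By \cite[Theorem 4.1]{ASS94} its trace is the Fredholm index of $\bar p_0\bar p\colon\im\bar p\to\im\bar p_0$. As $\chi_U(u^\ast-1)$ is compact, this is also the index of $v=\bar p_0u^\ast\bar p$.

The claim and \eqref{eq:round} give $u\bar p_0u^\ast\approx\bar p$, hence $v^\ast v\approx\bar p$ and $vv^\ast\approx\bar p_0$. Taking $\delta=1/2$, we see that the kernel and the cokernel of $v$ have dimension at most $C\,\#\partial U$. Using \eqref{eq:round} once more, we get $|\Tr(\chi_U(p-p_0))|\le C\,\#\partial U$.
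\end{proof}

\begin{defn}[Analytic index class]
For elliptic $P\in\PDO^k(E,F)$ we let $\aind(P)$ be the value of $\tau$ on any lift of its index class from $K_0(\Cql)$ to $K_0(\Cu)$. For the other operators $T$ with an index class in $K_0(\Cu)$ we also write $\aind(T)=\tau(I_a(T))$.
\end{defn}

\section{Topological index classes}\label{sec:top}

We now define the other side of the index theorem and show that it can be computed on a compact space.

A \emph{uniform symbol} is an isomorphism $\sigma\colon\pi^\ast E\to\pi^\ast F$ over the unit sphere bundle of $\pi\colon T^\ast M\to M$ which is $C_b^\infty$ and has a bounded inverse. Homotopies of uniform symbols are required to be continuous in $C_b^\infty$. An elliptic operator $P$ with symbol $p$ has the uniform symbol $\sigma_P(x,\xi)=p(x,R\xi)$ for large $R$, which is well-defined up to homotopy.

Extend $\sigma$ homogeneously of degree zero, and let $\theta(|\xi|)$ vanish near $0$ and be $1$ for $|\xi|\ge1$. On $\pi^\ast E$ we have the connection $\nabla^\sigma=(1-\theta)\pi^\ast\nabla^E+\theta\,\sigma^{-1}(\pi^\ast\nabla^F)\sigma$. The form $\ch(\sigma)=\ch(\nabla^\sigma)-\ch(\pi^\ast\nabla^F)$ is supported in the unit disc bundle, and we put
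\[\AS(\sigma):=(-1)^m\pi_!\big(\ch(\sigma)\wedge\pi^\ast\Td(TM\otimes\IC)\big).\]
Here $\pi_!$ is integration along the fibre, with the sign conventions of \cite{AS68b}, so that on a closed manifold the integral of $\AS(\sigma_P)$ is the index of $P$. This is a closed, bounded form with values in the orientation line bundle, and it has components in the degrees $m,m-2,\ldots$

If we change $\sigma$ by a homotopy, or the connections by $C_b^\infty$ forms, then the Chern--Simons formula changes $\AS(\sigma)$ by the differential of a bounded form. So the following makes sense.

\begin{defn}[Topological index classes]
For even $q\ge0$ let $\tind_q(\sigma)$ be the unreduced bounded de Rham class of the component of degree $m-q$ of $\AS(\sigma)$. Let $\tind(\sigma)\in\Huf_0(M)$ be the class of the top-degree component. For an elliptic operator $P$ we use $\sigma=\sigma_P$.
\end{defn}

\begin{lem}[Compact models]\label{lem:model}
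Let $\sigma$ be a uniform symbol. Then there are a compact manifold with boundary $\Omega$, a Euclidean bundle $V\to\Omega$ of rank $m$, a smooth symbol $s$ on the sphere bundle of $V$, and a fibrewise isometric $C_b^\infty$ bundle map $\Phi\colon T^\ast M\to V$, such that $\sigma$ is homotopic to $\Phi^\ast s$ (up to $C_b^\infty$ isomorphisms of $E$ and $F$). If $M$ is oriented, then $V$ can be taken oriented.
\end{lem}

\begin{proof}
Colour a uniform cover by normal charts with finitely many colours, so that charts of the same colour are disjoint. Using orthonormal framings and $C_b^\infty$ cut-off functions with $\sum\psi_i^2=1$, we get isometric $C_b^\infty$ embeddings $T^\ast M\subset M\times\IR^N$ and $E,F\subset M\times\IC^N$.

By radial projection and a cut-off, extend $\sigma(x,\cdot)$ to a function $S^{N-1}\to\operatorname{Hom}(E_x,F_x)$ which is $C_b^\infty$ in both variables. Convolve it with the normalized kernel $c_d(1+\langle v,v'\rangle)^d$ on $S^{N-1}$. The result is a polynomial $\wp_x$ of degree at most $d$ whose coefficients are $C_b^\infty$ in $x$. For $d$ large it is so close to $\sigma$, uniformly in $x$, that the linear path from $\sigma$ to it is a homotopy of uniform symbols.

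Consider the quadruples $(V_0,E_0,F_0,\wp)$, where $V_0\subset\IR^N$ is an (oriented) $m$-plane, $E_0,F_0\subset\IC^N$ have the dimension of $E_x$, and $\wp\colon\IR^N\to\operatorname{Hom}(E_0,F_0)$ is a polynomial of degree at most $d$ which is invertible on the unit sphere of $V_0$. They form an open subset of a vector bundle over a product of Grassmannians. The map $x\mapsto(T_x^\ast M,E_x,F_x,\wp_x)$ has relatively compact image in this subset, because the coefficients of $\wp_x$ and the inverses of its values on the unit sphere of $T_x^\ast M$ are bounded. Take for $\Omega$ a compact neighbourhood of the closure of this image with smooth boundary, and for $V$ and $s$ the tautological data.
\end{proof}

Every smooth symbol over $V$ pulls back to a uniform symbol, every homotopy to a homotopy, and every exact form on $\Omega$ to the differential of a bounded form. Using pulled back connections, we see that $\tind(\Phi^\ast s)$ is determined by the de Rham class
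\begin{equation}\label{eq:modelclass}
(-1)^m\pi_!\big(\ch(s)\wedge\pi^\ast\Td(V\otimes\IC)\big)
\end{equation}
on $\Omega$. In particular, $[s]\mapsto\tind(\Phi^\ast s)$ is a homomorphism on the compactly supported $K$-theory $K^0(V)$.

\section{Index Theorem}\label{sec:index}

\begin{indexthm}\label{thm:index}
For every elliptic $P\in\PDO^k(E,F)$ we have
\[\aind(P)=\tind(P)\in\Huf_0(M).\]
\end{indexthm}

We will first reduce to a statement about symbols, then treat twisted signature operators, and then deduce the general case.

\subsection*{Reduction to symbols}

For a uniform symbol $\sigma$ let $\Op(\sigma)$ be the quantization of its homogeneous extension, cut off near the zero section, and put $\aind(\sigma)=\aind(\Op(\sigma))$. This class is additive and homotopy invariant, and it vanishes if $\sigma$ does not depend on $\xi$. By the description of $K^0(V)$ through symbols \cite[Section 2]{AS68a}, the map $[s]\mapsto\aind(\Phi^\ast s)$ is therefore a homomorphism on $K^0(V)$ for every compact model.

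Our operators need not be classical, so the next lemma requires an argument. The dilation used in it is known from the compact case, cf.\ \cite[Section 19.2]{Hor85}.

\begin{lem}\label{lem:symbol}
We have $\aind(P)=\aind(\sigma_P)$.
\end{lem}

\begin{proof}
We may assume that $P$ has finite propagation. Let $L$ be a symmetric operator of finite propagation with symbol $(1+|\xi|^2)^{-k/2}$. It has a symmetric parametrix, for which $S_1=S_0^\ast$. Then the density in \eqref{eq:density} is purely imaginary. Since $\aind(L)$ is real, it vanishes. Replacing $P$ by $PL$, we may assume $k=0$.

Let the symbol $p$ be uniformly invertible for $|\xi|\ge R$, where $R\ge1$. Choose a smooth non-decreasing function $r$ with $r(t)=t$ for $t\le R+1$ and $r(t)=R+2$ for large $t$. Put $p'(x,\xi)=p(x,r(|\xi|)\xi/|\xi|)$, so that $\aind(\Op(p'))=\aind(\sigma_P)$. We have $p=up'$, where $u,u^{-1}\in\Symb^0$ and $u=1$ for $|\xi|\le1$. It remains to show that $\aind(\Op(u))=0$.

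The path $u_h(x,\xi)=u(x,h\xi)$, $0<h\le1$, is continuous in $\Symb^0$. The symbols $v=u_h-1$ and $v'=u_h^{-1}-1$ are bounded in $\Symb^0$ and vanish for $|\xi|\le1/h$, so they are $O(h)$ in $\Symb^1$. Hence
\[\Op(u_h)\Op(u_h^{-1})-1=\Op(v)\Op(v')-\Op(vv')\]
has norm $O(h)$, and likewise with the factors reversed. So $\Op(u_h)$ is invertible for small $h$.
\end{proof}

\subsection*{Twisted signature operators}

Let $M$ be oriented and $m$ even. Let $(\Omega,V,\Phi)$ be an oriented compact model and $W$ a Hermitian bundle with connection over $\Omega$. Denote by $\lambda$ the signature symbol over $V$, and by $D$ the signature operator of $M$ twisted by $\Phi^\ast W$. The symbol of its positive part $D^+$ is $\Phi^\ast(\lambda\otimes W)$.

We use two classical facts about the heat kernel. The first is that its asymptotic expansion for $t\to0$ holds uniformly on $M$, together with derivatives (\cite[Section 2]{Roe88}, cf.\ \cite[Theorem 2.30]{BGV92}). The second is the local index theorem \cite{ABP73}: the function $\str k_{e^{-tD^2}}(x,x)$ converges for $t\to0$ to the top-degree part $\alpha$ of the Chern--Weil form of $\ch(W)\prod_jx_j/\tanh(x_j/2)$. On $\Omega$ this characteristic class is \eqref{eq:modelclass} for $s=\lambda\otimes W$, by the computation in \cite[Section 6]{AS68b}. So $\alpha$ represents $\tind(D^+)$.

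Letting $t\to0$ would only give an equality of reduced classes. We will keep track of a primitive instead.

\begin{lem}\label{lem:dirac}
We have $\aind(D^+)=\tind(D^+)$.
\end{lem}

\begin{proof}
Let $u$ be an odd Schwartz function and $\phi\in C_c^\infty(M)$. The supertrace vanishes on the graded commutator of $D$ and $\phi u(D)$. With Clifford multiplication $c(d\phi)=[D,\phi]$ this reads
\begin{equation}\label{eq:transgression}
\Str\big(\phi\,Du(D)\big)=-\tfrac12\Str\big(c(d\phi)u(D)\big).
\end{equation}
Since $u(D)$ has a bounded kernel, $\str k_{Du(D)}(x,x)$ is negligible.

Let $f$ be an even Schwartz function with $f(0)=1$ and compactly supported Fourier transform. By finite propagation speed, $(1-f(D))/D$ lies in $\mathcal D$ and is a parametrix with remainder $f(D)\in\mathcal R$. By \eqref{eq:density}, the class $\aind(D^+)$ is represented by $\str k_{f(D)^2}(x,x)$. Taking $u(z)=(f(z)^2-e^{-z^2})/z$, we see that it is also represented by $\str k_{e^{-D^2}}(x,x)$.

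Define vector fields $Y_t$ by $\eta(Y_t(x))=\frac12\str\big(c(\eta)k_{De^{-tD^2}}(x,x)\big)$ for $\eta\in T_x^\ast M$. From \eqref{eq:transgression} we get
\[\Str(\phi e^{-D^2})-\Str(\phi e^{-\delta D^2})=\int_Md\phi\Big(\int_\delta^1Y_t\,dt\Big).\]
By the uniform expansion, $Y_t=\sum_{j=1}^{m/2}t^{-j}Y^{(j)}+O(1)$ with bounded vector fields $Y^{(j)}$. Hence $\int_\delta^1Y_t\,dt$ is the sum of a fixed bounded vector field $Y$, of multiples of the $Y^{(j)}$ by $\log\delta$ or by negative powers of $\delta$, and of a term which is $O(\delta)$. The left hand side converges for $\delta\to0$, so the divergent terms pair to zero with $d\phi$. We obtain
\[\Str(\phi e^{-D^2})-\int_M\phi\alpha=\int_Md\phi(Y).\]
Since $Y$ is bounded, the claim follows.
\end{proof}

\subsection*{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemmas~\ref{lem:model} and~\ref{lem:symbol} it suffices to treat $P=\Op(\sigma)$ with $\sigma=\Phi^\ast s$.

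\medskip\noindent\textbf{$M$ is oriented and $m$ is even.}
The degree zero term of $\pi_!\ch(\lambda)$ is $\pm2^{m/2}$. By the Thom isomorphism and the Chern character, $W\mapsto\lambda\otimes W$ is therefore a rational isomorphism $K^0(\Omega)\to K^0(V)$. The two homomorphisms $K^0(V)\to\Huf_0(M)$ agree on its image by Lemma~\ref{lem:dirac}. Their target is a vector space, so they are equal.

\medskip\noindent\textbf{$M$ is oriented and $m$ is odd.}
We multiply with a circle, using the usual positivity argument for Kasparov products. By polar decomposition we may assume that $s$ is unitary. Define $B$ on the Fourier basis of $L^2(S^1)$ by $Be_n=e_{n-1}$ for $n>0$, $Be_0=0$, and $Be_n=e_n$ for $n<0$. This is an elliptic operator of order zero and index one. On $M\times S^1$ we form the graded tensor products
\[\mathsf P=\begin{pmatrix}0&P^\ast\\P&0\end{pmatrix}\hat\otimes\,1,\qquad
\mathsf B=1\,\hat\otimes\begin{pmatrix}0&B^\ast\\B&0\end{pmatrix}.\]
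They lie in $\mathcal D^0$ and anticommute. The operator $\Pi=1-\mathsf B^2$ is the projection onto the sections with values in the line $\ker B$. It commutes with $\mathsf P$, and $\Pi\mathsf B=\mathsf B\Pi=0$.

Write $(\xi,\eta)$ for the covariables. Let $0\le\nu\le1$ be a smooth function of $|\xi|/|\eta|$ which is $0$ near $\xi=0$ and $1$ near $\eta=0$, and such that $1-\nu$ has a smooth square root. Put $N=\Op(\nu)$.

An operator $A$ of order $j\le0$ on one factor is not pseudodifferential on the product. But it becomes so, with order $j$ and with the product of the symbols as its symbol, after multiplication on either side by an operator $K$ of order zero whose symbol vanishes on a cone around the set where the covariable of that factor is zero (cf.\ \cite[Theorem 18.1.35]{Hor85}). Indeed, in product charts choose a Fourier multiplier $\psi$ of order zero which vanishes near this set and is $1$ outside a smaller cone, for large covariables. Then $A\psi$ is pseudodifferential and $(1-\psi)K$ is smoothing, with uniform bounds. This treats $AK$, and for $KA$ we take adjoints.

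We apply this with $K=N$ for the factor $M$ and with $K=1-N$ for the factor $S^1$. Write $\equiv$ for equality modulo $\Cu$. Then $N$ commutes with $\mathsf P$ and $\mathsf B$ modulo $\Cu$, and $N\mathsf P^2\equiv N$ and $N\Pi\equiv\Pi$. Put
\[\mathsf T_0=N\mathsf P+(1-N)\mathsf B,\qquad\mathsf T_1=\Pi\mathsf P+\mathsf B.\]
In the quotient by $\Cu$ we get
\[\mathsf T_0^2\equiv N^2+(1-N)^2\ge\tfrac12,\qquad\mathsf T_1^2\equiv1,\qquad
\mathsf T_0\mathsf T_1+\mathsf T_1\mathsf T_0\equiv2\Pi+2(1-N)\ge0 .\]
So the linear path from $\mathsf T_0$ to $\mathsf T_1$ is invertible modulo $\Cu$, and $\aind(\mathsf T_0^+)=\aind(\mathsf T_1^+)$.

The operator $\mathsf T_1^+$ is $P$ on the range of $\Pi$ and unitary on the complement. By \eqref{eq:density}, integration over $S^1$ maps $\aind(\mathsf T_1^+)$ to $\aind(P)$. The operator $\mathsf T_0^+$ is pseudodifferential and elliptic. Its symbol is pulled back from $\Omega\times S^1$, where it represents the product of $s$ with the symbol of $B$. The class \eqref{eq:modelclass} is multiplicative and $B$ has index one, so integration over $S^1$ maps $\tind(\mathsf T_0^+)$ to $\tind(P)$. Now apply the previous case to $\mathsf T_0^+$.

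\medskip\noindent\textbf{$M$ is not orientable.}
Choose $P$ and its parametrix of so small propagation that they and the products in \eqref{eq:density} lift to the orientation cover. Both index densities of the lift are the pull-backs of those of $P$. Pushing the theorem for the cover down to $M$ gives $2\aind(P)=2\tind(P)$.
\end{proof}

\begin{cor}
If the index class of an elliptic operator $P\in\PDO^k(E,F)$ has finite order in $K_0(\Cql)$, then $|\int_{M_U}\AS(P)|\le C\,\#\partial U$ for all finite $U\subset X$.
\end{cor}

\begin{rem}\label{rem:range}
If $M$ is open, every class in $\Huf_0(M;\IR)$ is the index of an operator. Represent it by a bounded function $c$ on $X$. There is a $1$-chain with coefficients in $\IR/\IZ$ whose boundary is $c$ modulo $\IZ$: on a finite set this can be arranged by paths leaving the set, and then we use compactness. So we may assume that $c$ is integer-valued. Now put into each $B_{\varepsilon/2}(x)$ a symbol which is the identity near the boundary and has total index $c(x)$. Only finitely many local models are needed, so the resulting symbol is uniform.

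If $M$ is also amenable, choose disjoint sets $U_n$ with $\#\partial U_n\le n^{-2}\#U_n$. The function which is $1/n$ on $M_{U_n}$ and zero elsewhere is not negligible, but it is a uniform limit of negligible functions. So there are elliptic operators on $M$ whose index class is detected by Theorem~\ref{thm:index} and by no F{\o}lner average.
\end{rem}

\section{Index classes of positive degree}\label{sec:sharp}

In this section we prove the Sharpness Theorem. Recall that a space is \emph{uniformly contractible} if for every $r$ there is an $s$ such that every $r$-ball is null-homotopic in the concentric $s$-ball.

We first build a uniformly contractible complex containing a plane which is invisible to $K$-theory. Then we place many thickened copies of it in $\IR^m$, so that their planes are linked with spheres of small volume. Lemmas~\ref{lem:Z} and~\ref{lem:swindle} adapt the trace argument and the averaging argument of \cite{Ope26}.

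\subsection*{A twisted telescope}

Let $\Lambda\subset SL_2(\IZ)$ be the free group on $a_1=\big(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\big)$ and $a_2=\big(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\big)$. It surjects onto $G_t=SL_2(\IZ/3^t)$. For $t\ge1$ let $C_t$ be the Cayley graph of $G_t$, with edges from $x$ to $a_ix$, and let $C_0$ be a point. By Selberg's theorem the Laplacians of these graphs have a uniform spectral gap \cite[Section 4.4]{Lub94}.

Let $\Theta$ be the union of the mapping cylinders, of length one, of the reduction maps $C_{t+1}\to C_t$. It has bounded geometry, since $|G_{t+1}|\le27|G_t|$. Right multiplication by $\gamma=\operatorname{diag}(2,1/2)$ acts on $\Theta$ and fixes the root $C_0$.

Let $B=\IR^2\setminus(0,1)^2$, tiled by unit squares. Form the flat bundle over $B$ with fibre $\Theta$ and monodromy $\gamma$, and glue the missing square back in along the section given by the root. Call the resulting complex $Z$. It has a projection $w\colon Z\to\IR^2$ and a height function $h\colon Z\to[0,\infty)$, and $w$ identifies $A:=h^{-1}(0)$ with $\IR^2$.

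\begin{lem}\label{lem:Z}
$Z$ is uniformly contractible.
\end{lem}

\begin{proof}
For an integer $t\ge1$ the level set $Z_t=h^{-1}(t)$ covers $B\times(S^1\vee S^1)$. This space is non-positively curved and has fundamental group $\IZ\times\Lambda$. An essential loop in $Z_t$ gives a pair $(k,g)\neq(0,1)$, of size bounded in terms of the length of the loop, with $gx=x\gamma^k$ for some $x\in G_t$. If $k=0$, then $3^t$ divides the non-zero matrix $g-1$. If $k\neq0$, then comparing traces shows that $3^t$ divides the odd integer $2^{|k|}\tr g-4^{|k|}-1$. In both cases $t$ is bounded in terms of the length. So for every $r$ the $r$-balls of $Z_t$ are contractible once $t$ is large.

Given an $r$-ball in $Z$, let $t$ be the integer part of the infimum of $h$ on it. If $t$ is large, slide the ball down the mapping cylinders, by at most $2r+1$, into an $r$-ball of $Z_t$, and contract it there. Otherwise slide it down to $A$, by a distance bounded in terms of $r$, and contract it in this plane.
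\end{proof}

Fix an even $q\ge2$. Let $Y$ be the vertex set of $Z\times\IR^{q-2}$ with the graph metric. The vertices of height zero form a copy of $\IZ^q$.

\begin{lem}\label{lem:swindle}
The inclusion induces the zero map $K_0(\Cu(\IZ^q))\to K_0(\Cu(Y))$.
\end{lem}

\begin{proof}
The fibre of $Y\to\IZ^q\times\IN_0$ over $(z,t)$ is a copy of $G_t$. Let $J\colon\ell^2(\IZ^q\times\IN_0)\to\ell^2(Y)$ send each basis vector to the normalized characteristic function of its fibre. By the spectral gap, $p=JJ^\ast$ lies in $\Cu(Y)$.

The algebra $\Cu(\IZ^q\times\IN_0)$ is generated by the bounded functions, the translations of $\IZ^q$ and the unilateral shift $S$ of $\IN_0$. For each such generator $T$ we have $JTJ^\ast=\widetilde Tp$ with $\widetilde T$ of finite propagation. For a function, $\widetilde T$ is its pull-back. For a translation, it is parallel transport. For $S$, it is the normalized pull-back along $G_{t+1}\to G_t$. So conjugation by $J$ maps $\Cu(\IZ^q\times\IN_0)$ into $\Cu(Y)$.

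Since $G_0$ is trivial, the inclusion is the composition of this map with $T\mapsto T\otimes(1-SS^\ast)$. The latter vanishes on $K$-theory, because $T\mapsto T\otimes1$ and $T\mapsto T\otimes SS^\ast$ are conjugate by the isometry $1\otimes S$.
\end{proof}

\begin{rem}
Let $c=(1/2,1/2)$. Since $|w-c|\ge1/2$ wherever $h>0$, the map $c+(1+h)(w-c)$ is a proper retraction of $Z$ onto $A$. So the class of the plane has infinite order in the $K$-homology of $Z$, while its index vanishes by Lemma~\ref{lem:swindle}. Thus $Z$ is a uniformly contractible counterexample to the ordinary coarse Novikov conjecture. On $\IR^m$ the class of the plane will vanish in ordinary homology, and we will need many copies of it to detect it in bounded cohomology.
\end{rem}

\subsection*{Thickening and rescaling}

\begin{lem}\label{lem:thick}
There are a manifold $N\supset Z$, a local diffeomorphism $y=(y',y'')\colon N\to\IR^2\times\IR^K$, a number $0<\delta<1/4$ and a smooth function $\rho_N\colon N\to[0,1]$ with the following properties for the pulled back flat metric:
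\begin{enumerate}
\item The inclusion of $Z$ is Lipschitz, $y'=w$ on $Z$, and $y''=0$ on $A$. The $\delta$-balls about the points of $Z$ cover $N$, and $y$ maps each of them isometrically onto a Euclidean ball. The ball about a vertex of positive height is disjoint from the balls about all other vertices and about the points of $A$.
\item The function $\rho_N$ is $C_b^\infty$, equal to $1$ on $Z$, and supported within $\delta/4$ of $Z$.
\item For every $a>0$ there are a $b>0$ and a Lipschitz homotopy in $\{\rho_N\ge b\}$ from the inclusion of $\{\rho_N\ge a\}$ to a map into $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide $Z$ barycentrically and give all edges length one. Then $A$ is a full subcomplex, and $w$ is affine on simplices and maps vertices to $\frac12\IZ^2$. Colour the vertices with $K$ colours, so that distinct vertices within distance $10$ have distinct colours. Let $\kappa\colon Z\to\IR^K$ be affine on simplices, zero on $A$, and equal on every other vertex to the basis vector of its colour.

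The map $\iota=(w,\kappa)$ is injective on sets of diameter at most $5$. Indeed, $\kappa$ determines the barycentric coordinates at the vertices outside $A$, and then $w$ determines the others. Up to translation by $\IZ^2$ there are only finitely many local configurations. So there is an $L\ge1$ with $d(z,z')\le L|\iota z-\iota z'|$ whenever $d(z,z')\le1$. Take $\delta<1/(4L)$ and put
\[N=\{(z,y)\mid z\in Z,\ |y-\iota z|<\delta\}/\sim,\qquad(z,y)\sim(z',y)\text{ if }d(z,z')\le1 .\]
Related pairs automatically satisfy $d(z,z')<1/2$, so this is an equivalence relation. The quotient is a Hausdorff manifold with charts given by $y$, and it satisfies 1.

The images of the simplices of $Z$ are rational, and finite in number up to integer translations. So there is a periodic triangulation of $\IR^{2+K}$ of mesh less than $\delta/10$ in which they all are subcomplexes. It lifts to a neighbourhood of $Z$ in $N$, and after one barycentric subdivision $Z$ is a full subcomplex of it. Choose a periodic smooth partition of unity $(\psi_v)$ such that $\psi_v$ is positive exactly on the open star of the vertex $v$. Let $\rho_N$ be the sum of the lifted functions over the vertices lying in $Z$. It satisfies 2.

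The set $\{\rho_N>0\}$ is the open star of $Z$, which deforms linearly onto $Z$. Property 3 follows by compactness, since there are only finitely many local configurations.
\end{proof}

The next lemma completes such pieces to a metric on $\IR^m$. Conformal rescaling as a way to obtain bounded geometry is due to Greene \cite{Gre78}.

\begin{lem}\label{lem:extend}
Let $g_0$ be a Riemannian metric on $\IR^m$ and $\rho_0\colon\IR^m\to[0,1]$ a function such that:
\begin{enumerate}
\item The function $\rho_0$ is $C_b^\infty$, and $g_0$ has bounded geometry on a uniform neighbourhood of $\supp\rho_0$.
\item For all $a,r>0$ there are $b,s>0$ such that every $r$-ball of $\{\rho_0\ge a\}$ with centre outside some compact set is null-homotopic in the concentric $s$-ball of $\{\rho_0\ge b\}$. Here both sets carry their path metrics.
\end{enumerate}
Then there is a $C_b^\infty$ function $0<\epsilon\le1$ such that $g=(\rho_0+\epsilon)^{-2}g_0$ has bounded geometry and is uniformly contractible.
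\end{lem}

\begin{proof}
Take a locally finite partition of unity $(\psi_i)$ with compact supports, and put $\epsilon=\sum\epsilon_i\psi_i$. If the constants $\epsilon_i>0$ decrease fast enough, then $\epsilon$ and each of its derivatives vanish at infinity, and for every sequence $x_n\to\infty$ the pointed metrics $(\epsilon(x_n)^{-2}g_0,x_n)$ converge smoothly to Euclidean space. Put $\rho=\rho_0+\epsilon$.

We claim that $(g,x_n)$ converges smoothly to Euclidean space whenever $x_n\to\infty$ and $\rho(x_n)\to0$. First, this holds for $\rho(x_n)^{-2}g_0$: on $\supp\rho_0$ by assumption 1, and elsewhere by the choice of $\epsilon$. Second, a non-negative function with bounded second derivative satisfies $|d\rho_0|\le C\sqrt{\rho_0}$, so $|d\rho(x_n)|\to0$. In the rescaled metric the $j$th derivative of $\rho/\rho(x_n)$ has size $\rho(x_n)^{j-1}|\nabla^j\rho|$. Hence $\rho/\rho(x_n)$ converges smoothly to $1$, and the claim follows.

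Near points where $\rho$ is bounded below and which lie outside a large compact set, $\rho_0$ is bounded below too, and $g$ is uniformly $C^\infty$-equivalent to a metric of bounded geometry. Together with the claim, this shows that $g$ has bounded geometry. In particular it is complete.

Now fix $r$. By the claim there is an $a>0$ such that, outside a compact set, the injectivity radius exceeds $r$ wherever $\rho\le a$. The $r$-balls about such points are contractible.

Next let $\rho(x)>a$. The quantity $|d\log\rho|_g=|d\rho|_{g_0}$ is bounded, so $\rho$ is bounded below on the $r$-ball about $x$ by some $2a'$ depending only on $a$ and $r$. If $x$ lies outside a larger compact set, this ball is contained in the $2r$-ball of $\{\rho_0\ge a'\}$ for $g_0$. By assumption 2 it contracts within $g$-distance $s/b$ of $x$.

The remaining centres lie in a compact set, and for them we use that $\IR^m$ is contractible.
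\end{proof}

\subsection*{Proof of the Sharpness Theorem}

\noindent\textbf{The manifold.}
Choose a smooth function $\tilde h\ge0$ on $N$ which vanishes on $A$ and differs from $h(z)$ by a bounded amount on the $\delta$-ball about each $z\in Z$. With $c=(1/2,1/2)$ put
\[f=c+(1+\tilde h)(y'-c)\colon N\to\IR^2 .\]
On the balls about points of positive height we have $|y'-c|\ge1/4$. So $f$ is proper on the closed $\delta/2$-neighbourhood of $Z$. On $A$ it is equal to $w$.

Let $N'=N\times\IR^{q-2}$ and $m\ge q+2\dim N'+1$. Embed $N'$ into $\IR^q\times\IR^{m-q}$, using $f\times\mathrm{id}$ as the first component and a Whitney embedding into the ball of radius $1/2$ as the second. The normal bundle is trivial, since $N'$ is parallelizable and the codimension exceeds $\dim N'$. Let $O_0\cong N'\times D$ be a tubular neighbourhood whose fibres have Euclidean diameter less than $1/4$, where $D$ is a unit disc. For $j\ge1$ let $O_j$ be its translate by $3j$ in the last coordinate.

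Give each $O_j$ the flat product metric and the function $\rho_N\psi$. Here $\psi$ is a radially non-increasing function on the unit disc which is $1$ near the centre and supported within radius $1/4$.

For $l\ge1$ let $\Delta_l\subset\{0\}\times\IR^{m-q}$ be the disc of radius $3l^m+3/2$ about the origin, and let $\Sigma_l$ be its boundary. The Euclidean $1/4$-neighbourhoods of the $\Sigma_l$ are disjoint from each other and from all $O_j$. Give the $l$th one the metric of the product of a round sphere \emph{of radius $l$} with a unit disc, and the function $\psi$ on this disc.

The supports of all these functions have uniform neighbourhoods whose closures in $\IR^m$ lie in the respective pieces and form a locally finite family; here we use the properness of $f$. So we can extend the metrics from these neighbourhoods to a metric $g_0$ on $\IR^m$, and the functions by zero to a function $\rho_0$.

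Assumption 1 of Lemma~\ref{lem:extend} holds by construction. For assumption 2, first contract the disc factor radially. In $O_j$ then use Lemma~\ref{lem:thick} to move into $Z\times\IR^{q-2}$, and contract there by Lemma~\ref{lem:Z}. The bounds do not depend on $j$. In $\Sigma_l$ all $r$-balls are contractible once $l>r$. So Lemma~\ref{lem:extend} gives a uniformly contractible manifold $M=(\IR^m,g)$ of bounded geometry. Since $\rho_0=1$ on $\Sigma_l$,
\begin{equation}\label{eq:volume}
\vol_g(\Sigma_l)\le C\,l^{m-q-1}.
\end{equation}

\medskip\noindent\textbf{The operator.}
Let $A_j\subset O_j$ be the copy of $A\times\IR^{q-2}$. It has a flat tubular neighbourhood $\IR^q\times D'$ on which $\rho_0\ge1/2$, where $D'\subset\IR^{m-q}$ is a small disc. On these tubes $g$ is conformal and uniformly $C^\infty$-equivalent to the flat metric.

Collapse $D'\times S^{m-1}$ with degree one onto $S^{2m-q-1}$, so that a neighbourhood of the boundary goes to the base point. Since $2m-q-1$ is odd, we can compose with a generator of $\pi_{2m-q-1}(U(n))\cong\IZ$ for large $n$. This gives a symbol on the flat tube which is invariant under $\IR^q$ and is the identity near the boundary. Quantize it to an operator $P_0$ of small propagation such that $P_0-1$ is supported inside the tube. If $Q$ is a parametrix of small propagation, then $Q_0=1+Q(1-P_0)$ is another one, and $Q_0-1$ is also supported inside the tube.

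Identify the $L^2$-spaces of the flat metric and of $g$ by means of half-densities. Let $P$ be a copy of $P_0$ on each tube and the identity elsewhere. It is an elliptic uniform pseudodifferential operator of order zero and finite propagation on $M$.

\medskip\noindent\textbf{The index class vanishes.}
Write $L^2(\IR^q\times D')=\ell^2(\IZ^q)\otimes H_0$ with $H_0=L^2((0,1)^q\times D')$. Form the idempotent \eqref{eq:idempotent} from $P_0$ and $Q_0$. The entries of $e-e_0$ have finite propagation and $C_b^\infty$ kernels supported in the tube. So their blocks lie in a compact subset of the compact operators $\mathfrak K(H_0)$, and they belong to $\Cu(\IZ^q)\otimes\mathfrak K(H_0)$. Hence $I_a(P)$ lies in the image of the map on $K_0$ induced by
\[\Cu(\IZ^q)\otimes\mathfrak K(H_0)\to\Cu(M),\qquad T\mapsto\bigoplus_{j\ge1}T .\]

By stability of $K$-theory we may restrict this map to the corner $\Cu(\IZ^q)$ defined by a smooth, compactly supported unit vector of $H_0$. The restriction extends to $\Cu(Y)$. Indeed, represent the points of $\IZ^q$ by the translates of that vector, and represent every other point of $Y$ by a small normalized bump function of a fixed shape centred at it. In each $O_j$ these functions are orthonormal and uniformly $C_b^\infty$, and adjacent points of $Y$ give functions at bounded distance. Lemma~\ref{lem:swindle} now gives $I_a(P)=0$.

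\medskip\noindent\textbf{The topological class does not vanish.}
Use the trivial connection on $\IC^n$ and a $C_b^\infty$ connection on $TM$ which is the flat one where the symbol is non-trivial. Then $\tind_q(P)$ is represented by $\omega=\sum_j\omega_j$, where $\omega_j$ is pulled back to the $j$th tube from one compactly supported top-degree form on $D'$. This form has integral $\pm1$, because the Chern character of the Bott generator has. So, up to a common sign, $\omega_j$ is a Thom form of $A_j$.

In $\IR^q\times\IR^{m-q}$ each $A_j$ is a graph over $\IR^q$. It meets $\{0\}\times\IR^{m-q}$ transversally in one point, and this point lies in $\Delta_l$ if and only if $j\le l^m$. The support of $\omega_j$ misses $\Sigma_l$. Therefore $\int_{\Delta_l}\omega=\pm l^m$. If $\omega=d\eta$ for a bounded form $\eta$, then Stokes' theorem and \eqref{eq:volume} give
\[l^m\le C\,\|\eta\|_\infty\,l^{m-q-1}\]
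for all $l$, which is impossible. So $\tind_q(P)\neq0$. \qed

\begin{rem}
By the local index theorem of \cite{Eng18}, the classes $\tind_q$ are Poincar\'e dual to the components of the Chern character of the uniform $K$-homology class of the operator. Hence \v{S}pakula's uniform coarse assembly map \cite{Spa09} is not rationally injective for our manifold $M$, and no Chern character $K_0(\Cu(M))\to\Huf_q(M)$ is compatible with it.
\end{rem}

\section{Further questions}\label{sec:questions}

\subsection*{The quasilocal algebra}

We have defined $\tau$ on the image of $K_0(\Cu)$ in $K_0(\Cql)$, which contains the index classes of all elliptic operators. We do not know whether it has a natural extension to all of $K_0(\Cql)$. It would suffice to know that the operators obeying the area law are dense in $\Cql$.

\subsection*{The fundamental class}

In our examples the dimension $m$ is much larger than $q$. They leave open whether the untwisted Dirac operator of a uniformly contractible manifold of bounded geometry can have vanishing index, which corresponds to $q=m$. We have also considered only index classes in $K_0$, and so have not treated the odd degrees, which belong to ungraded operators.

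\end{document}
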